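# A short proof of data assimilation from local observations for the 2D Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Bradshaw and Jolly showed that a sufficiently analytic solution of the periodic two-dimensional Navier–Stokes equations can be recovered everywhere, to any accuracy, by nudging with observations from an arbitrary open set. We give a short, self-contained proof. It consists of factoring a polynomial, applying dominated convergence to a finite matrix, and deriving one differential inequality. It treats volume averages and nodal values together, and its parameters are independent of the viscosity and the Grashof number. As a complement, we show that $O(N)$ volume averages suffice for $N$ Galerkin modes, where the original argument required exponentially many.

## 1. The theorem

Rescaling space, we work on $\mathbb T^2$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. Lebesgue measure on $\mathbb T^d$ is normalized to have total mass $1$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, so that $\|g\|\le\|g\|_\infty$.

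Let $H$ be the space of real, mean-zero, divergence-free $L^2$ vector fields, and let $V=H\cap H^1$. Let $A=-\Delta$ be the Stokes operator, and let $B(a,b)$ be the projection of $a\cdot\nabla b$ onto $H$. Integration by parts gives $(B(a,b),b)=0$. Given $u_0\in V$ and $f\in L^\infty(0,\infty;H)$, let $u$ be the strong solution of
$$
u'+\nu Au+B(u,u)=f,\qquad u(0)=u_0. \tag{1}
$$
In particular, $u\in L^2(0,T;H^2)$ and $u'\in L^2(0,T;H)$ for all $T$; see [4]. Analyticity is measured by
$$
[g]_\sigma^2=\|A^{1/2}e^{\sigma A^{1/2}}g\|^2=\sum_{k\ne0}|k|^2e^{2\sigma|k|}|\hat g_k|^2 .
$$

Let $\phi_1,\phi_2,\dots$ be an orthonormal eigenbasis of $A$, with eigenvalues $1=\lambda_1\le\lambda_2\le\cdots$. Let $P_N$ be the orthogonal projection of $L^2$ onto $H_N=\operatorname{span}(\phi_1,\dots,\phi_N)$, and put
$$
K=\lambda_N^{1/2}\asymp\sqrt N .
$$
Fields in $H_N$ have frequencies $|k|\le K$. Fields in $H$ orthogonal to $H_N$ have frequencies $|k|\ge K$.

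The observation region is a nonempty open set $\Omega\subset[-\pi,\pi]^2$, of normalized measure $\theta\in(0,1]$. Take an axis-parallel grid of mesh $h$, in any position, with half-open square cells $S$ and centres $x_S$. Let $J$ be either of the two local interpolants of [2]:
$$
J^{\rm vol}g=\sum_S\chi_{S\cap\Omega}\,\frac1{|S|}\int_{S\cap\Omega}g,
\qquad
J^{\rm nod}g=\sum_S\chi_{S\cap\Omega}\,(\chi_\Omega g)(x_S).
$$
For continuous $g$, both satisfy
$$
\|Jg\|_\infty\le\|g\|_\infty. \tag{2}
$$
The nudged equation, for $v(t)\in H_N$, is
$$
v'+\nu Av+P_NB(v,v)=P_Nf-\mu P_NJ(v-u). \tag{3}
$$

**Theorem.** *Put*
$$
\sigma_*=3+\frac6\theta,\qquad \mu_*=\frac{2K}{\theta}\,e^{6K/\theta}.
$$
*For each $N$ there is $h_*=h_*(\Omega,N)>0$ with the following property. Suppose that $\sigma\ge\sigma_*$ and*
$$
M:=\limsup_{t\to\infty}\,[u(t)]_\sigma<\infty .
$$
*Let $K>2M$, $\mu\ge\mu_*$ and $0<h<h_*$. Then, for either interpolant and any $v(0)\in H_N$, equation (3) has a unique global solution, and*
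$$
\limsup_{t\to\infty}\|u(t)-v(t)\|\le\frac{10M}{\theta}\,e^{-K}. \tag{4}
$$

This contains the main theorem of Biswas, Bradshaw and Jolly [2, Theorem 2.1]. Their theorem takes $v(0)=0$ and $\epsilon>0$. It asserts the existence of
$$
\sigma_*(\Omega),\quad N_*(\Omega,G,\nu,\epsilon,M),\quad \mu(\nu,\Omega,G,N),\quad h_*(\nu,\Omega,G,N),
$$
where $G$ is the Grashof number, such that $\|u(t)-v(t)\|<\epsilon$ for large $t$ whenever $\sigma>\sigma_*$, $N\ge N_*$ and $h<h_*$. To obtain this, take $\mu=\mu_*$, and let $N_*$ be the least $N$ for which $K>2M$ and the right side of (4) is less than $\epsilon$. None of our four parameters depends on $\nu$ or $G$.

## 2. Previous work and what is new

The nudging method analysed here is due to Azouani, Olson and Titi [1], who use observations spread over the whole domain. The local theorem and the scheme (3) are due to Biswas, Bradshaw and Jolly [2]. Theirs is the only earlier proof I know. Later work on localized observations addresses different problems, such as moving windows [3] and boundary data [6].

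The proof in [2] follows [1] in absorbing the nonlinear terms and the interpolation error with the help of viscosity. Its key external input is the spectral inequality of Egidi and Veselić [7], a Logvinenko–Sereda theorem proved by Kovrijkine's method [8].

Our proof rests on the observation that **the discrete feedback $P_NJ$ is by itself coercive on $H_N$**. A large gain $\mu$ then controls the nonlinearity directly. Viscosity can be discarded, together with the estimates designed to exploit it.

| Task | In [2] | Here |
|---|---|---|
| Passing from $\Omega$ to the torus | The Egidi–Veselić theorem, quoted | Factoring a polynomial (Lemma 1) |
| Interpolants | Separate $H^1$ and $H^2$ approximation inequalities | Dominated convergence, for both at once (Lemma 2) |
| Global existence | A separate lemma with two cases | One line, from coercivity |
| Nonlinear terms | Ladyzhenskaya's inequality, absorbing-ball bounds and viscous absorption | The bound $\lVert ab\rVert\le\lVert a\rVert_\infty\lVert b\rVert$ (Lemma 3) |

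The new contributions are this proof, the viscosity-independent bound (4) for all large gains on a fixed mesh, and the sensor count in §4.1.

From [2] we keep the comparison of $v$ with $P_Nu$, and the idea of paying for an exponentially small observability constant with the Fourier tail of $u$. Lemma 1 is known in substance. It combines Mahler's inequality [9] with Jensen's inequality, as Defant and Mastyło do at the end of [5, §4]. We prove it in full. Coercivity of sufficiently fine observations, without an approximation rate, also appears in [6], for a different quadratic form that includes viscosity.

## 3. Proof

A trigonometric polynomial has *degree at most $n$* if its frequencies satisfy $|k_j|\le n$ in every coordinate. Here $n$ need not be an integer.

**Lemma 1.** *If $g$ is a trigonometric polynomial of degree at most $n$ on $\mathbb T^d$, and $E\subset\mathbb T^d$ has measure $\alpha>0$, then*
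$$
\int_E|g|\ \ge\ \alpha\,4^{-dn/\alpha}\,\|g\|_\infty .
$$

*Proof.* In one variable, factor $|g(x)|=|c|\prod_{j=1}^m|e^{ix}-a_j|$ with $m\le2n$. By the mean value property of the logarithm, each factor satisfies
$$
\log|e^{ix}-a|\le\log2+\log\max(1,|a|)=\log2+\int_{\mathbb T}\log|e^{iy}-a|\,dy .
$$
Summing gives $\log|g(x)|\le n\log4+\int_{\mathbb T}\log|g|$ for every $x$. This also holds when $g\equiv0$.

In $d$ variables, normalize $\|g\|_\infty=1$, so that $\log|g|\le0$. Start at a point where $|g|=1$ and apply the one-variable bound in each variable in turn. This gives the first of the inequalities
$$
-dn\log4\ \le\ \int_{\mathbb T^d}\log|g|\ \le\ \int_E\log|g|\ \le\ \alpha\log\Big(\frac1\alpha\int_E|g|\Big).
$$
The last is Jensen's inequality. Divide by $\alpha$ and exponentiate. ∎

**Lemma 2.** *Let $\kappa=\frac\theta2e^{-6K/\theta}$. There is $h_*(\Omega,N)>0$ such that, for $h<h_*$, both interpolants satisfy*
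$$
(Jw,w)\ge\kappa\|w\|^2\qquad\text{for all }w\in H_N. \tag{5}
$$

*Proof.* Apply Lemma 1 to $g=|w|^2$, with $d=2$, $n=2K$ and $E=\Omega$. Since $4^4<e^6$,
$$
(\chi_\Omega w,w)\ge\theta\,4^{-4K/\theta}\|w\|_\infty^2\ge2\kappa\|w\|^2 .
$$
Along any sequence of grids with $h\to0$, we have $J\phi_i\to\chi_\Omega\phi_i$ almost everywhere. Indeed, both sides vanish outside $\Omega$. For an interior point $x$ of $\Omega$, the cell containing $x$ eventually lies in $\Omega$ and shrinks to $x$, and $\phi_i$ is continuous.

By (2) and dominated convergence, the $N\times N$ matrix with entries $(J\phi_i-\chi_\Omega\phi_i,\phi_j)$ tends to zero. Hence its operator norm is at most $\kappa$ for all sufficiently fine grids, and (5) follows. ∎

**Lemma 3.** *Suppose that (5) holds for some $\kappa\in(0,1]$. Let $\sigma\ge2$, let $M=\limsup_{t\to\infty}[u(t)]_\sigma$, and assume $\mu\kappa>2M$. Then (3) has a unique global solution for each $v(0)\in H_N$, and*
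$$
\limsup_{t\to\infty}\|u(t)-v(t)\|\le\frac{5M}{\kappa}\,e^{-(\sigma-2)K}.
$$

*Proof.* **Existence.** Equation (3) is an ODE in $H_N$ with a polynomial vector field and the forcing $P_N(f+\mu Ju)$. This forcing is locally integrable in time, by (2) and $H^2\subset C(\mathbb T^2)$. So there is a unique local solution. Pairing (3) with $v$ and using (5) gives $\frac12\frac d{dt}\|v\|^2\le\|f+\mu Ju\|\,\|v\|$, which excludes blow-up.

**Bounds on $u$.** Write $\|g\|_{C^1}=\max(\|g\|_\infty,\|\nabla g\|_\infty)$. Since $\sum_{k\ne0}e^{-4|k|}\le\sum_{n\ge1}8ne^{-4n}<1$, Cauchy–Schwarz gives
$$
\|g\|_{C^1}\le\sum_{k\ne0}|k|\,|\hat g_k|\le[g]_2\qquad(g\in H).
$$
Fix $R$ with $M<R\le\mu\kappa/2$, and put $p=P_Nu$ and $q=u-p$. For large $t$ we have $[u]_\sigma\le R$, hence also $[p]_\sigma,[q]_\sigma\le R$. As $q$ has frequencies $|k|\ge K$, it follows that
$$
\|u\|_{C^1}\le R,\qquad\|p\|_{C^1}\le R,\qquad\|q\|_{C^1}\le\delta:=Re^{-(\sigma-2)K}. \tag{6}
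$$

**The error.** Put $w=v-p\in H_N$, so that $v-u=w-q$. Subtracting the projection of (1) from (3) gives
$$
w'+\nu Aw+P_N\big(B(v,w)+B(w-q,p)-B(u,q)\big)=-\mu P_NJw+\mu P_NJq .
$$
Pair this with $w$. The viscous term is nonnegative and $(B(v,w),w)=0$. Using (2), (5), (6), and then $2R\le\mu\kappa\le\mu$, we obtain for almost every large $t$
$$
\begin{aligned}
\frac12\frac d{dt}\|w\|^2
&\le R(\|w\|+\delta)\|w\|+R\delta\|w\|-\mu\kappa\|w\|^2+\mu\delta\|w\|\\
&\le-\frac{\mu\kappa}2\|w\|^2+2\mu\delta\|w\|\\
&\le-\frac{\mu\kappa}4\Big(\|w\|^2-\frac{16\delta^2}{\kappa^2}\Big).
\end{aligned}
$$
Hence $\limsup\|w\|\le4\delta/\kappa$, and so $\limsup\|u-v\|\le4\delta/\kappa+\delta\le5\delta/\kappa$. Let $R\downarrow M$. ∎

**Proof of the Theorem.** Take $\kappa$ and $h_*$ from Lemma 2. Then $\mu\kappa\ge\mu_*\kappa=K>2M$, so Lemma 3 gives global existence and
$$
\limsup_{t\to\infty}\|u(t)-v(t)\|\le\frac{10M}\theta\,e^{-(\sigma-2-6/\theta)K}\le\frac{10M}\theta\,e^{-K}.\qquad∎
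$$

## 4. Complements

Nothing in this section is needed for the Theorem. By Lemma 3, any bound (5) with $\kappa=ce^{-aK}\le1$ gives an asymptotic error of at most $5Me^{-K}/c$, provided $\sigma\ge3+a$, $K>2M$ and $\mu\ge K/\kappa$. We record three such bounds.

### 4.1. Linearly many volume averages suffice

The mesh in [2] is exponentially small in $\sqrt N$. For volume averages, a mesh of order $N^{-1/2}$ is enough.

**Proposition.** *Suppose that $\Omega$ contains an axis-parallel square $Q$ of side length $\ell$, and put $\eta=\ell/(4\pi)$. If $h\le\ell/(8K)$, then $J^{\rm vol}$ satisfies (5) with $\kappa=\eta^4e^{-6K/\eta}$.*

*Proof.* Let $I$ range over the grid intervals contained in one side of $Q$. A nonzero real trigonometric polynomial $g$ of degree at most $K$ on $\mathbb T$ has at most $2K$ zeros. So the intervals $I$ on which $g$ has no zero have total length at least $\ell-(2K+2)h\ge\ell/2$. Their union $E$ has normalized measure at least $\eta$. Since $g$ has constant sign on each of them, Lemma 1 gives
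$$
\sum_I\Big|\int_Ig\Big|\ge\int_E|g|\ge b\,\|g\|_\infty,\qquad b:=\eta\,4^{-K/\eta}.
$$
Now let $g$ be real and of degree at most $K$ on $\mathbb T^2$. Applying this bound in each variable gives, for every $(x_1,x_2)$,
$$
\sum_{S\subset Q}\Big|\int_Sg\Big|\ge b\sum_I\Big|\int_Ig(y,x_2)\,dy\Big|\ge b^2|g(x_1,x_2)| .
$$
Taking $g=\xi\cdot w$, with $w\in H_N$ and $\xi$ a unit vector, yields $\sum_{S\subset Q}|\int_Sw|\ge b^2\|w\|_\infty$. Finally, by Cauchy–Schwarz and $\sum_{S\subset Q}|S|\le1$,
$$
(J^{\rm vol}w,w)=\sum_S\frac1{|S|}\Big|\int_{S\cap\Omega}w\Big|^2\ge\Big(\sum_{S\subset Q}\Big|\int_Sw\Big|\Big)^2\ge b^4\|w\|^2\ge\kappa\|w\|^2.\qquad∎
$$

Thus, for $\sigma\ge3+6/\eta$, the scheme works with $O_\Omega(N)$ cells. For fixed $\Omega$ and $M$, accuracy $\epsilon$ is reached with $O(\log^2(1/\epsilon))$ cells as $\epsilon\to0$. The order $N$ is optimal for (5): that inequality makes $J$ injective on $H_N$, and each cell supplies two real numbers.

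### 4.2. An explicit mesh for both interpolants

Let $\Omega_h$ be the union of the cells contained in $\Omega$, and take $h$ small enough that $|\Omega_h|\ge\theta/2$. This condition does not involve $N$. Both interpolants satisfy $J1\ge\chi_{\Omega_h}$ and, pointwise,
$$
|Jw-(J1)w|\le\sqrt2\,h\|\nabla w\|_\infty\le5hK^2\|w\|\qquad(w\in H_N),
$$
because $w$ has at most $9K^2$ frequencies. Lemma 1 with $E=\Omega_h$ therefore gives
$$
(Jw,w)\ge\Big(\frac\theta2e^{-12K/\theta}-5hK^2\Big)\|w\|^2 .
$$
So (5) holds with $\kappa=\frac\theta4e^{-12K/\theta}$ once $h\le\kappa/(5K^2)$.

### 4.3. A logarithmic analyticity radius

Suppose that $\Omega$ contains an axis-parallel square of side $2r\le2$ centred at $(c_1,c_2)$. The spectral inequality used in [2] leads to a radius $\sigma_*$ of order $\log(2/r)$. Our argument gives the same order after a change of measure.

In the proof of Lemma 1, integrate the $j$th variable against the Poisson measure $\omega_j$ of the point $\zeta_j=(1-r)e^{ic_j}$. Then
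$$
\int\log|e^{iy}-a|\,d\omega_j(y)=\log\max\big(|\zeta_j-a|,\,|1-\bar a\zeta_j|\big)\ge\log\big(r\max(1,|a|)\big).
$$
So Lemma 1 holds for the measure $\omega_1\otimes\omega_2$, with $4$ replaced by $(2/r)^2$.

Each $\omega_j$ has density at most $2/r$ everywhere, and at least $1/(2r)$ on $|y-c_j|<r$. Hence the product measure has density at most $4/r^2$ and gives $\Omega$ mass at least $(2\pi)^{-2}$. It follows that $(\chi_\Omega w,w)\ge(r/2)^{CK}\|w\|^2$ on $H_N$, with $C$ an absolute constant. The rest of the proof of Lemma 2 is unchanged, and one may take $\sigma_*=3+C\log(2/r)$.
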